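\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\def\Z{\mathbb Z}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}
\def\cR{{\cal R}}
\def\dd{\mathbf d}
\def\rr{\mathbf r}
\def\uu{\mathbf u}
\def\one{\mathbf 1}

\title{Constructing largest sets of mutually orthogonal\\ cycle and path decompositions via signed designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graph with $e$ edges and $p\geq 1$ paths of length two. Two decompositions of $K_n$ into copies of $F$ are \emph{orthogonal} if a copy from the first and a copy from the second never share two edges. Heffter arrays and their generalizations produce orthogonal pairs. We denote by $\mu(F,n)$ the largest possible number of mutually orthogonal decompositions.

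In this paper, we determine this number for cycles of every length $\ell$ and all sufficiently large admissible $n$: it equals $n-2$, unless $\ell=4$, when it equals $n-3$. For $\ell=3$ this is the theorem of Lu and Teirlinck on large sets of Steiner triple systems. For paths of length $\ell\neq 3$ we show that the number is $\lfloor (n-2)\ell/(\ell-1)\rfloor$.

Finally, we prove that, for every $F$, the difference between $(n-2)e/p$ and $\mu(F,n)$ is a bounded and eventually periodic function of the admissible order $n$. The proofs combine an algebraic construction based on signed designs with Keevash's theorem on partite hypergraph decompositions.
\end{abstract}

\section{Introduction}
One of the purposes of Heffter arrays \cite{A} is the construction of orthogonal cycle systems: the rows of a simple array generate one system, and its columns generate another. Mella and Traetta \cite{MT} extended the method to generalized Heffter arrays, and obtained pairs of orthogonal path and cycle decompositions of Cayley graphs. We refer to \cite{PD} for a survey. As with Latin squares, the existence of orthogonal pairs leads to the question of how many decompositions can be mutually orthogonal. Here we answer it for complete graphs of large order.

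Throughout the paper, $F$ is a simple graph without isolated vertices. It has $f$ vertices and $e$ edges, and $g$ is the greatest common divisor of its degrees. A \emph{cherry} is a path of length two, and $p$ is the number of cherries of $F$, induced or not. We always assume that $p\geq1$, that is, $F$ is not a matching. We write $C_\ell$ and $P_\ell$ for the cycle and the path with $\ell$ edges.

\begin{defn}
An \emph{$F$-decomposition} of $K_n$ is a set of copies of $F$ whose edge-sets partition $E(K_n)$. The $F$-decompositions $\cD_1,\ldots,\cD_\mu$ are \emph{mutually orthogonal} if $|E(K)\cap E(K')|\leq 1$ whenever $K\in\cD_i$, $K'\in\cD_j$ and $i\neq j$. We denote by $\mu(F,n)$ the largest number of mutually orthogonal $F$-decompositions of $K_n$.
\end{defn}

For an $F$-decomposition to exist, we need
\[
e \ \Big|\ \binom n2 \qquad\text{and}\qquad g\mid n-1 .
\]
Such an order $n$ is called \emph{admissible}. The graph $K_n$ has $(n-2)\binom n2$ cherries. Each decomposition uses $\frac pe\binom n2$ of them, and mutually orthogonal decompositions never use a cherry twice. Therefore,
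\begin{equation}\label{upper}
\mu(F,n)\leq \frac{(n-2)e}{p}.
\end{equation}

For cycles, the bound reads $\mu(C_\ell,n)\leq n-2$. Lu \cite{Lu} and Teirlinck \cite{T} proved that $\mu(C_3,n)=n-2$ for every admissible $n>7$. Caro and Yuster \cite{CY1,CY2} showed that any fixed number of mutually orthogonal $F$-decompositions exists once the admissible order is large enough.

The problem of determining $\mu(C_\ell,n)$ was studied by Burgess, Cavenagh and Pike \cite{BCP}. They gave the upper bound $n-2$, and a lower bound of order $n/\ell^2$ when $\ell$ is even and $n\equiv1\pmod{2\ell}$. K\"u\c{c}\"uk\c{c}if\c{c}i and Yaz{\i}c{\i} \cite{KY} constructed orthogonal pairs for $5\leq\ell\leq 9$. Buratti and Pasotti \cite{BP} introduced Heffter spaces, which yield arbitrarily large sets of mutually orthogonal systems. A Heffter space on $(n-1)/2$ points with blocks of size $\ell$ has at most $(n-3)/(2\ell-2)$ parallel classes, so its classes alone cannot account for $n-2$ systems. To our knowledge, not even the asymptotic value of $\mu(C_\ell,n)$ was known for any $\ell\geq4$.

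In Section \ref{sec:cycles}, we prove our main result.

\begin{theorem}\label{thm:cycles}
Let $\ell\geq3$. For every sufficiently large odd $n$ such that $\ell$ divides $\binom n2$, we have
\[
\mu(C_\ell,n)=\begin{cases} n-2 & \text{if $\ell\neq4$},\\ n-3 & \text{if $\ell=4$}.\end{cases}
\]
\end{theorem}

In the same section, we obtain the corresponding result for paths.

\begin{theorem}\label{thm:paths}
Let $\ell\geq2$ with $\ell\neq3$. For every sufficiently large $n$ such that $\ell$ divides $\binom n2$, we have
\[
\mu(P_\ell,n)=\left\lfloor\frac{(n-2)\ell}{\ell-1}\right\rfloor .
\]
\end{theorem}

The $4$-cycle shows that arithmetic obstructions may keep $\mu(F,n)$ below the integer part of \eqref{upper}. In Section \ref{sec:general}, we show that they never cost more than a constant.

\begin{theorem}\label{thm:general}
For every graph $F$ as above, there is a periodic function $c_F$ such that
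\[
\mu(F,n)=\frac{(n-2)e}{p}-c_F(n)
\]
for every sufficiently large admissible $n$. In particular, $\mu(F,n)=(n-2)e/p-O_F(1)$.
\end{theorem}

These results use Keevash's decomposition theorem \cite{K1,K2}. As in his proof of the existence of large sets of designs, we represent each decomposition by an additional vertex. That theorem does not give orthogonality directly. Indeed, two copies of $F$ must also avoid sharing two \emph{disjoint} edges. This is a condition on sets of four points, whereas the objects that must be covered exactly are supported on three.

We overcome this by means of \emph{tight gadgets}. These are finite families of copies of $F$ that use all the cherries on the triples they occupy, and that are orthogonal to one another as soon as they occupy different triples. In Section \ref{sec:gadgets}, we build enough of them to realize all the divisibility properties of signed designs. In Section \ref{sec:completion}, we assemble them into decompositions of $K_n$. As a consequence, for large $n$, equality in \eqref{upper} is equivalent to the solvability of a linear system over $\Z$ (Corollary \ref{cor:criterion}).

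The passage from signed designs to designs of large index, and then to index one by means of vector spaces, adapts the strategy of Wilson's existence theory \cite{W1,W2}; see also \cite{GJ}. Lemma \ref{lem:cubic} is a variant of the polynomial construction of orthogonal arrays \cite{Bush}.

\section{Terminology and notation}
We set $[q]=\{1,\ldots,q\}$. A \emph{triple} is a set of size three, and the cherry with edges $ab$ and $ac$ has \emph{centre} $a$ and \emph{ends} $b,c$. Each triple of points supports three cherries. Given a graph $K$ with vertices in $X$, a \emph{lift} of $K$ to $X\times\Omega$ is its image under a map of the form $x\mapsto(x,w(x))$. For $s\in\{0,1,2\}$, we set
\[
\uu_s=\big(p,\,(3-s)e\big)\in\Z^2 .
\]

\subsection{Gadgets}
\begin{defn}\label{def:gadget}
A \emph{gadget} is a pair $(T,\cF)$, where $T$ is a set of triples and $\cF$ is a set of copies of $F$, both on a finite set of points, such that:
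\begin{enumerate}
\item every triple of vertices of a member of $\cF$ belongs to $T$;
\item any two members of $\cF$ share at most one edge.
\end{enumerate}
The gadget is \emph{tight} if every cherry supported on a triple of $T$ lies in a member of $\cF$, which is then unique.
\end{defn}

\begin{rem}\label{rem:union}
Suppose that two gadgets have no triple in common. By condition 1, a member of the first and a member of the second share at most two vertices, hence at most one edge. So the union of the two gadgets is again a gadget.
\end{rem}

Let $S$ be a set of at most two points of a gadget $(T,\cF)$. Its \emph{degree vector} is $\dd(S)=(a,b)$, where $a$ is the number of triples of $T$ containing $S$, and $b$ is the number of pairs $(K,\varepsilon)$ with $K\in\cF$ and $S\subseteq\varepsilon\in E(K)$. In particular, $\dd(\varnothing)=(|T|,e|\cF|)$.

For $s\in\{0,1,2\}$, we denote by $\Lambda_s$ the subgroup of $\Z^2$ generated by the degree vectors of all $s$-sets of points in all tight gadgets. These groups depend only on $F$. A tight gadget satisfies $3|T|=p|\cF|$, so $\Lambda_0$ consists of rational multiples of $\uu_0$.

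\subsection{Signed designs}
Let $q\geq f$. A \emph{weighting} on $q$ points is a map $\varphi$ from the set of copies of $F$ in $K_q$ to $\Z$. The \emph{weight} of an edge, or of a cherry, is the sum of $\varphi(K)$ over the copies $K$ containing it.

\begin{defn}
A \emph{signed design of index $\lambda$} is a weighting $\varphi$ in which every cherry of $K_q$ has weight $\lambda$. For a set $S$ of $s\leq2$ points, we put
\[
\dd_\varphi(S)=\left(\lambda\binom{q-s}{3-s},\ b\right),
\]
where $b$ is the sum of the weights of the edges containing $S$.
\end{defn}

No orthogonality is required of a signed design. The constant weighting $\one$ is a signed design of some index $\lambda_0>0$. By symmetry and double counting, all its edges have weight $\lambda_0(q-2)e/p$. Hence,
\begin{equation}\label{complete}
\dd_\one(S)=\frac{\lambda_0}{p}\binom{q-s}{3-s}\uu_s .
\end{equation}

The following example gives two small exact coverings of cherries by $4$-cycles, of the kind studied in \cite{HN}.

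\begin{ex}\label{ex:C4}
Let $F=C_4$. The three $4$-cycles of $K_4$ form a design of index $1$. Its degree vectors are $(4,12)$, $(3,6)$ and $(2,2)$, for $s=0,1,2$.

Now let $\cR_5$ be the set of the five translates of the cycle $(1,2,4,3)$ over $\Z_5$. They cover every edge twice. They also cover, once each, the cherries with centre $b$ and ends
\[
b+\{1,2\},\qquad b+\{1,3\},\qquad b+\{2,4\},\qquad b+\{3,4\},\qquad b\in\Z_5 .
\]
Two of these cycles have three common vertices and no common cherry, so they share at most one edge.

Adding the ten cycles $(\infty,b-i,b,b+i)$, with $b\in\Z_5$ and $i\in\{1,2\}$, we obtain a design of index $1$ on $\Z_5\cup\{\infty\}$. Each of its points has degree vector $(10,20)$.
\end{ex}

\subsection{Known existence results}
A \emph{two-part $3$-graph} is a $3$-uniform hypergraph whose vertices are divided into \emph{points} and \emph{colours}, and whose edges contain at most one colour. The \emph{type} of a set $S$ of vertices records its number of points and its number of colours. We write $\deg(S)=(a,b)$ if $S$ lies in exactly $a$ edges without a colour and $b$ edges with a colour.

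Given two such hypergraphs, we say that $G$ is \emph{$H$-divisible} if the following holds for every set $S$ of at most two vertices of $G$: the vector $\deg_G(S)$ belongs to the subgroup of $\Z^2$ generated by the vectors $\deg_H(S')$, where $S'$ has the same type as $S$.

\begin{theorem}[Keevash \cite{K1,K2}]\label{thm:keevash}
Let $H$ be a two-part $3$-graph having edges of both kinds, and let $\alpha>0$. There exist $\gamma>0$ and $n_0$ with the following property. Let $G$ be an $H$-divisible two-part $3$-graph with $n\geq n_0$ points and between $\alpha n$ and $n/\alpha$ colours. Suppose that every pair of vertices lies in at most $\gamma n$ triples that contain at most one colour and are not edges of $G$. Then the edges of $G$ can be partitioned into copies of $H$, each mapping points to points and colours to colours.
\end{theorem}

This is the case of two parts and uniformity three of the theorem on partite decompositions of typical $(H,\mathcal P)$-blowups in \cite[Section 2]{K2}, which is derived there from \cite{K1}. The assumption on missing triples implies the typicality required there, and the divisibility condition for sets of three vertices is automatic.

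A \emph{pairwise balanced design} (PBD) is a family of blocks containing every pair of points exactly once. We also use the following classical results.

\begin{theorem}\label{thm:classical}
\begin{enumerate}
\item {\rm\cite{W2}} $K_n$ has an $F$-decomposition for every sufficiently large admissible $n$.
\item {\rm\cite{W1}} Let $\cK$ be a finite nonempty set of integers greater than $1$. A PBD on $n$ points with block sizes in $\cK$ exists for every sufficiently large $n$ such that $\gcd\{k-1\mid k\in\cK\}$ divides $n-1$ and $\gcd\{k(k-1)\mid k\in \cK\}$ divides $n(n-1)$.
\item {\rm\cite{LR}} For every odd $n\geq3$, there is a PBD on $n$ points with block sizes in $\{3,5\}$.
\item {\rm\cite{D}} If $6\mid a$ and $0<a\leq n-2$, there is a set of distinct triples on $n$ points containing every pair exactly $a$ times.
\end{enumerate}
\end{theorem}

\section{Tight gadgets from signed designs}\label{sec:gadgets}
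In this section, we show that the groups $\Lambda_s$ contain the degree vectors of all signed designs of index $1$. We use two lifting constructions. The first reduces the index of a nonnegative design to one.

\begin{lemma}\label{lem:unfold}
Let $\varphi\geq0$ be a signed design of index $\lambda\geq1$ on $[q]$, and set $N=\binom q3$. Assume that every maximal prime power divisor of $\lambda$ exceeds $p$. Then there are a set $\Omega$ of size $\lambda^N$ and a family of copies of $F$ on $[q]\times\Omega$ such that:
\begin{enumerate}
\item the family consists of $\varphi(K)\lambda^{3N-1}$ lifts of $K$, for each copy $K$ of $F$ in $K_q$;
\item every lift of a cherry of $K_q$ lies in exactly one member of the family.
\end{enumerate}
\end{lemma}
\begin{proof}
There is nothing to prove if $\lambda=1$. Otherwise, let $A$ be the product of the finite fields whose orders are the maximal prime power divisors of $\lambda$, so that $|A|=\lambda$. Set $\Omega=A^N$, with coordinates indexed by the triples of $[q]$.

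List the copies of $F$ as $L_1,\ldots,L_m$, each copy $K$ appearing $\varphi(K)$ times. Let $T_i$ be the set of triples that support a cherry of $L_i$. Clearly, $|T_i|\leq p$. We first choose labels $\nu_i(\tau)\in A$, for $\tau\in T_i$, with the following property:
\begin{itemize}
\item[$(*)$] for each cherry, supported on $\tau$ say, the labels $\nu_i(\tau)$ of the $\lambda$ copies $L_i$ containing it are all the elements of $A$.
\end{itemize}
To do so, suppose that $t$ of the copies contain the triangle on $\tau$, and give them distinct labels. Each of the three cherries on $\tau$ lies in $\lambda-t$ further copies, which contain neither of the other two. We give these copies the remaining $\lambda-t$ labels.

For a triple $\tau$ and $\nu\in A$, let
\[
E(\tau,\nu)=\Big\{w:\tau\to\Omega \ \Big|\ \sum_{x\in\tau}w(x)_\tau=\nu\Big\}.
\]
For fixed $\tau$, these sets partition $\Omega^\tau$, and each has size $\lambda^{3N-1}$. Let $Z_i$ be the set of maps $w:V(L_i)\to\Omega$ whose restriction to each $\tau\in T_i$ lies in $E(\tau,\nu_i(\tau))$.

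The restriction map $Z_i\to E(\tau,\nu_i(\tau))$ is surjective for every $\tau\in T_i$. Indeed, the equation belonging to another triple $\tau'$ involves only the coordinate $\tau'$, and we can satisfy it by choosing that coordinate at a vertex of $\tau'\setminus\tau$.

We claim that there is a subset $W_i\subseteq Z_i$ on which all these restriction maps are bijective. All the sets and maps involved are products over the factors of $A$, so we may assume that $A$ is a field with more than $p$ elements. Then $Z_i$ is an affine space. In its direction space, the kernels of the restriction maps are at most $p$ subspaces, each of codimension $3N-1$.

These kernels have a common complement $U$. Indeed, let $U$ meet each kernel trivially, and suppose that $\dim U<3N-1$. The sums of $U$ with the kernels are at most $p<|A|$ proper subspaces, so they do not cover the whole space, and any vector outside them enlarges $U$. A coset of $U$ in $Z_i$ is the required set $W_i$.

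We now take the lifts of $L_i$ by the maps $w\in W_i$, for every $i$. Consider a lift of a cherry supported on $\tau$. It determines a map $\tau\to\Omega$, which lies in exactly one set $E(\tau,\nu)$. By $(*)$, exactly one copy $L_i$ containing the cherry has label $\nu$ at $\tau$, and exactly one $w\in W_i$ extends the map. This proves 2. It also shows that all the chosen lifts are distinct, and 1 follows.
\end{proof}

The second construction separates copies that share two disjoint edges.

\begin{lemma}\label{lem:cubic}
Let $\cF$ be a family of copies of $F$ on a set $X$, no two of which share a cherry, and let $r\geq\max(|X|,|\cF|)$ be a prime. There is a family on $X\times\Z_r$, consisting of $r^3$ lifts of each member of $\cF$, such that:
\begin{enumerate}
\item every lift of a cherry of a member of $\cF$ lies in exactly one member of the new family;
\item any two members of the new family share at most one edge.
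\end{enumerate}
\end{lemma}
\begin{proof}
Choose distinct elements $\alpha_x\in\Z_r$ for $x\in X$, and distinct elements $\beta_K\in\Z_r$ for $K\in\cF$. For every $K\in\cF$ and every polynomial $Q$ over $\Z_r$ of degree at most $2$, we lift $K$ by the map
\[
x\mapsto \big(x,\ \beta_K\alpha_x^3+Q(\alpha_x)\big).
\]
A lifted cherry determines $K$, and then it determines $Q$ by interpolation. This proves 1.

Different pairs $(K,Q)$ give different polynomials $\beta_Kt^3+Q(t)$ of degree at most $3$. Hence, two of the lifts share at most three vertices. If they shared two edges, these would form a cherry, contradicting 1.
\end{proof}

\begin{cor}\label{cor:multiple}
Let $\varphi$ be as in Lemma \ref{lem:unfold}. For every sufficiently large prime $r$ and every $S\subseteq[q]$ with $|S|=s\leq2$, we have
\[
\lambda^{3N-1}r^3\,\dd_\varphi(S)\in\Lambda_s .
\]
\end{cor}
\begin{proof}
Set $\kappa=\lambda^{3N-1}r^3$. Applying Lemmas \ref{lem:unfold} and \ref{lem:cubic} in turn, we obtain a family $\cF$ on $[q]\times\Omega\times\Z_r$ with $\kappa\varphi(K)$ lifts of each copy $K$. Let $T$ be the set of all triples of points with three distinct first coordinates. By the two lemmas, $(T,\cF)$ is a tight gadget.

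Sum the degree vectors of all the $s$-sets that project bijectively onto $S$. The first coordinate of the sum is $(\lambda^Nr)^3\binom{q-s}{3-s}=\kappa\lambda\binom{q-s}{3-s}$. The second is $\kappa$ times the total weight of the edges containing $S$. So the sum is $\kappa\dd_\varphi(S)$, and it belongs to $\Lambda_s$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:lattice}
\begin{enumerate}
\item There is a positive integer $M=M(F)$ such that $M\uu_s\in\Lambda_s$ for $s=0,1,2$.
\item If $\varphi$ is a signed design of index $1$, on any number of points, then $\dd_\varphi(S)\in\Lambda_{|S|}$ for every set $S$ of at most two points.
\end{enumerate}
\end{theorem}
\begin{proof}
The design $\lambda_0^p\one$ has index $\lambda_0^{p+1}$, so it satisfies the assumptions of Lemma \ref{lem:unfold}. Statement 1 follows from Corollary \ref{cor:multiple} and \eqref{complete}.

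For statement 2, let $s=|S|$ and let $m$ be any positive integer. Choose a positive multiple $t$ of $p!\,Mm$ so large that $\psi=\varphi+t\one$ is nonnegative. The index $1+t\lambda_0$ of $\psi$ is coprime to $m$ and has no prime divisor up to $p$. We apply Corollary \ref{cor:multiple} to $\psi$ with a large prime $r\nmid m$. This gives an integer $\kappa$, coprime to $m$, such that
\[
\kappa\,\dd_\varphi(S)+\kappa t\,\dd_\one(S)\in\Lambda_s .
\]
Since $pM$ divides $t$, the second term lies in $\Lambda_s$ by \eqref{complete} and statement 1. Hence, $\kappa\dd_\varphi(S)\in\Lambda_s$.

Taking $m=1$, we see that $\dd_\varphi(S)$ has finite order in $\Z^2/\Lambda_s$. Taking $m$ equal to this order, we see that the order is $1$.
\end{proof}

From now on, $M$ denotes the integer given by Theorem \ref{thm:lattice}.

\section{Completing a sparse gadget}\label{sec:completion}
In this section, we turn tight gadgets into mutually orthogonal decompositions. The starting point is a sparse gadget, possibly empty and not necessarily tight, whose triples support all the cherries that will remain unused.

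Let $(R,\cR)$ be a gadget on a set $V$ of $n$ points, and let $\mu$ be an integer. For $S\subseteq V$ with $|S|=s\leq2$, we define the \emph{residual vector}
\[
\rr(S)=\left(\binom{n-s}{3-s},\ \mu\binom{n-s}{2-s}\right)-\dd(S).
\]

\begin{rem}\label{rem:sums}
If $\rr(\{x\})=(a,b)$, then the residual vectors of the pairs containing $x$ sum to $(2a,b)$. If $\rr(\varnothing)=(a,b)$, then the residual vectors of all pairs sum to $(3a,b)$.
\end{rem}

\begin{theorem}\label{thm:completion}
For every $\Delta$, there is $n_0=n_0(F,\Delta)$ with the following property. Let $n\geq n_0$ be admissible, let $\mu$ be an integer, and let $(R,\cR)$ be a gadget on a set $V$ of $n$ points. Assume that:
\begin{enumerate}
\item both coordinates of $\dd(S)$ are at most $\Delta$, for every pair $S$;
\item $\rr(S)\in\Lambda_{|S|}$, for every $S\subseteq V$ with $|S|\leq2$.
\end{enumerate}
Then $\mu(F,n)\geq\mu$.
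\end{theorem}
\begin{proof}
All implied constants depend only on $F$ and $\Delta$. By assumption 1, both $|R|$ and $|\cR|$ are $O(n^2)$. Since $\rr(\varnothing)$ is a rational multiple of $\uu_0$, it follows that $\mu=(n-2)e/p+O(1)$.

\paragraph{1. Choosing $H$.}
Subgroups of $\Z^2$ are finitely generated. So there are finitely many nonempty tight gadgets $\Gamma_1,\ldots,\Gamma_k$, depending only on $F$, whose degree vectors generate $\Lambda_0$, $\Lambda_1$ and $\Lambda_2$. Let $(T,\cF)$ be their vertex-disjoint union.

We define a two-part $3$-graph $H$ on the points of $(T,\cF)$, with one colour $c_K$ for each $K\in\cF$. Its edges are the triples of $T$, together with the triples $\varepsilon\cup\{c_K\}$ for $K\in\cF$ and $\varepsilon\in E(K)$. For a set $S$ of at most two points, $\deg_H(S)$ is the degree vector of $S$ in $(T,\cF)$. Therefore, the groups generated by the vectors $\deg_H(S)$ are as follows:
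\[
\begin{array}{|c|c|c|c|c|c|}\hline
\varnothing & \text{a point} & \text{two points} & \text{a colour} & \text{a point and a colour} & \text{two colours}\\ \hline
\Z\mathbf h & \Lambda_1 & \Lambda_2 & \Z(0,e) & \Z(0,g) & \{0\}\\ \hline
\end{array}
\]
Here $\mathbf h=(|T|,e|\cF|)$, which is a nonzero element of $\Lambda_0$.

\paragraph{2. Adjusting $\rr(\varnothing)$.}
The group $\Lambda_0$ has rank one, so $\Lambda_0/\Z\mathbf h$ is finite. It is generated by the vectors $\dd_{\Gamma_i}(\varnothing)$. Hence, there are nonnegative integers $t_i=O(1)$ such that
\[
\rr(\varnothing)-\sum_{i=1}^k t_i\,\dd_{\Gamma_i}(\varnothing)\in\Z\mathbf h .
\]
Take the vertex-disjoint union of $t_i$ copies of $\Gamma_i$, for all $i$, and embed it in $V$ by a random injection. The probability that one of its triples falls in $R$ is $O(1/n)$. So we can choose an embedding that avoids $R$, and add its image to $(R,\cR)$.

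By Remark \ref{rem:union}, the result is a gadget, which we still call $(R,\cR)$. It satisfies assumption 1 with a larger constant. It also satisfies assumption 2, because the gadgets we added are tight. Moreover, we now have $\rr(\varnothing)\in\Z\mathbf h$.

\paragraph{3. Colouring $\cR$.}
Let $C$ be a set of $\mu$ colours. We colour the members of $\cR$ one at a time. When colouring $K$, we avoid the colours of the members that share an edge with $K$. We also avoid every colour that already appears on at least $\sqrt n$ members through some vertex of $K$.

Each edge lies in $O(1)$ members and each point lies in $O(n)$ members. So only $O(\sqrt n)$ colours are excluded, and the process can be completed. In the end, members of the same colour are edge-disjoint, and each point lies on $O(\sqrt n)$ edges of each colour.

\paragraph{4. Decomposing the remainder.}
Let $G$ be the two-part $3$-graph with points $V$ and colours $C$ whose edges are:
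\begin{itemize}
\item the triples of $V$ that do not belong to $R$;
\item the triples $\varepsilon\cup\{c\}$, where $c\in C$ and $\varepsilon$ is a pair of points that is not an edge of a member of $\cR$ of colour $c$.
\end{itemize}
Every pair of vertices lies in only $O(\sqrt n)$ missing triples with at most one colour.

We check that $G$ is $H$-divisible. For $S\subseteq V$, we have $\deg_G(S)=\rr(S)$, which lies in the required group by step 2. For a colour $c$, the vector $\deg_G(\{c\})$ is $(0,\binom n2)$ minus a multiple of $(0,e)$. For a point $x$ and a colour $c$, the vector $\deg_G(\{x,c\})$ is $(0,n-1)$ minus a multiple of $(0,g)$. Both lie in the required groups, since $n$ is admissible. Two colours lie in no edge.

By Theorem \ref{thm:keevash}, $G$ decomposes into copies of $H$. Each of them gives a copy of the gadget $(T,\cF)$ on $V$, and we colour the image of each $K\in\cF$ by the image of $c_K$. These gadgets, together with $(R,\cR)$, have pairwise disjoint sets of triples. By Remark \ref{rem:union}, any two of all their members share at most one edge.

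Finally, for each $c\in C$, every pair of points is an edge of exactly one member of colour $c$. Hence, the colour classes are $\mu$ mutually orthogonal $F$-decompositions.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $n$ be a sufficiently large admissible order such that $\mu=(n-2)e/p$ is an integer. Then $\mu(F,n)=\mu$ if and only if there is a signed design of index $1$ on $n$ points in which every edge has weight $\mu$.
\end{cor}
\begin{proof}
If equality holds in \eqref{upper}, the union of the decompositions covers every cherry once, so it is such a design.

Conversely, let $\varphi$ be such a design, and let $(R,\cR)$ be empty. Then $\rr(S)=\dd_\varphi(S)$, which lies in $\Lambda_{|S|}$ by Theorem \ref{thm:lattice}. The result follows from Theorem \ref{thm:completion}.
\end{proof}

\section{Orthogonal cycle and path decompositions}\label{sec:cycles}
In this section, we compute the signed designs needed for Theorems \ref{thm:cycles} and \ref{thm:paths}.

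\subsection{Cycles of length other than four}
We treat a larger class of regular graphs, which includes all those of girth at least five. We start with a standard fact (see \cite{GJ}). An \emph{alternating square} is an integer function on the edges of a complete graph that equals $1$ on $bc$ and $b'c'$, equals $-1$ on $bc'$ and $b'c$, and vanishes elsewhere, for four distinct vertices $b,b',c,c'$.

\begin{lemma}\label{lem:squares}
Let $m\geq4$, and let $z$ be an integer function on $E(K_m)$ that sums to zero at every vertex. Then $z$ is an integer combination of alternating squares.
\end{lemma}
\begin{proof}
Let $[m]$ be the vertex-set. Using the square on the cycle $(1,x,y,2)$, we make $z$ vanish on each edge $xy$ with $x,y\geq3$. Using the square on $(1,3,2,y)$, we then make it vanish on each edge $2y$ with $y\geq4$. The condition at $y\geq4$ now forces $z(1y)=0$. So $z$ is supported on the triangle $123$, and the conditions at its three vertices force $z=0$.
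\end{proof}

\begin{theorem}\label{thm:regular}
Let $F$ be regular of degree $d\geq2$, and assume that it has two nonadjacent vertices with exactly one common neighbour. Then
\[
\mu(F,n)=\frac{n-2}{d-1}
\]
for every sufficiently large admissible $n$ such that $d-1$ divides $n-2$.
\end{theorem}
\begin{proof}
We have $p=(d-1)e$, so the bound \eqref{upper} is $\mu=(n-2)/(d-1)$. By Theorem \ref{thm:classical}.(1), $K_n$ has an $F$-decomposition. Let $\varphi_0$ give weight $\mu$ to its members and weight $0$ to all other copies. Then every edge has weight $\mu$.

Fix a point $a$. For distinct points $b,c\neq a$, let $z_a(bc)$ be $1$ minus the weight of the cherry with centre $a$ and ends $b,c$. The edge $ab$ lies in one member of the decomposition, and in $d-1$ cherries of that member with centre $a$. Hence, $z_a$ sums to $(n-2)-\mu(d-1)=0$ at every vertex $b$. By Lemma \ref{lem:squares}, $z_a$ is an integer combination of alternating squares.

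It is now enough to show that any alternating square can be added to the weights of the cherries with centre $a$, without changing the weight of any other cherry or of any edge. Let $b,b',c,c'$ be the vertices of the square, and let $x,y$ be nonadjacent vertices of $F$ with a unique common neighbour $w$. Embed $F-\{x,y\}$ in $K_n$, sending $w$ to $a$ and avoiding $b,b',c,c'$. Let $K(b,c)$ be the copy of $F$ obtained by sending $x$ to $b$ and $y$ to $c$, and define the other three copies in the same way. Consider the weighting
\[
K(b,c)-K(b,c')-K(b',c)+K(b',c').
\]
The contribution of any edge or cherry of $F$ that misses $x$ or $y$ cancels. No edge of $F$ contains both $x$ and $y$, and the only cherry that does so has centre $w$. So this weighting has exactly the required effect.

We thus obtain a signed design of index $1$ in which every edge has weight $\mu$, and Corollary \ref{cor:criterion} applies.
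\end{proof}

For $\ell\geq5$, two vertices at distance two in $C_\ell$ have exactly one common neighbour. Hence, Theorem \ref{thm:regular} gives $\mu(C_\ell,n)=n-2$. For $\ell=3$, the set of all triangles is a design of index $1$ with edge weights $n-2$, and Corollary \ref{cor:criterion} applies directly.

\subsection{Cycles of length four}
The next result completes the proof of Theorem \ref{thm:cycles}.

\begin{theorem}
We have $\mu(C_4,n)=n-3$ for every sufficiently large admissible $n$.
\end{theorem}
\begin{proof}
Each pair of points is the pair of ends of $n-2$ cherries, and a $4$-cycle contains either none or two of these. Since $n$ is odd, mutually orthogonal decompositions use at most $n-3$ of them. Each decomposition uses $\binom n2$ cherries in all, so $\mu(C_4,n)\leq n-3$.

For the lower bound, Example \ref{ex:C4} and Theorem \ref{thm:lattice} give
\[
(4,12)\in\Lambda_0,\qquad (1,2)=(10,20)-3\,(3,6)\in\Lambda_1,\qquad (2,2)\in\Lambda_2 .
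\]
By Theorem \ref{thm:classical}.(3), there is a PBD on $n$ points with block sizes in $\{3,5\}$. Let $R$ be the set of all triples contained in a block. Let $\cR$ consist of a copy of the family $\cR_5$ of Example \ref{ex:C4} on each block of size $5$. Then $(R,\cR)$ is a gadget, and the degree vector of each pair is $(1,0)$ or $(3,2)$.

Set $\mu=n-3$. The residual vector of each pair is $(n-3,n-3)$ or $(n-5,n-5)$, which lies in $\Lambda_2$. By Remark \ref{rem:sums}, the residual vector of each point has the form $(a,2a)$, so it lies in $\Lambda_1$.

By the same remark, $\rr(\varnothing)$ has the form $(a,3a)$, where $3a=\mu\binom n2-4|\cR|$. Since $4$ divides $\binom n2$, it divides $a$, and $\rr(\varnothing)\in\Lambda_0$. The result follows from Theorem \ref{thm:completion}.
\end{proof}

\subsection{Paths}
For paths of length at least four, the total weights are the only restriction on a weighting.

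\begin{lemma}\label{lem:paths}
Let $F=P_\ell$ with $\ell\geq4$, let $q\geq\ell+2$, and let $k\in\Z$. Prescribe integer weights for the cherries of $K_q$ with sum $(\ell-1)k$, and for its edges with sum $\ell k$. Then some weighting has these weights.
\end{lemma}
\begin{proof}
Consider the free abelian group on the cherries and the edges of $K_q$. For each copy of $P_\ell$, impose the relation that the sum of all its cherries and edges is zero. It is enough to show that, in the quotient, all edges are equal and all cherries are equal. Indeed, the prescribed weights are then equivalent to $k$ times one of the relations.

Write $[ab]$ for the class of an edge, and $[bac]$ for that of a cherry with centre $a$. Changing the first vertex of a path shows that $[bac]+[ab]$ does not depend on $b$. By symmetry,
\[
\gamma_a=[bac]+[ab]+[ac]
\]
depends only on $a$. The relation of a path $v_0,\ldots,v_\ell$ becomes
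\begin{equation}\label{inner}
\sum_{i=1}^{\ell-1}\gamma_{v_i}-\sum_{i=1}^{\ell-2}[v_iv_{i+1}]=0 .
\end{equation}
Changing $v_1$ shows that $\gamma_b-[ab]$ does not depend on $b$. By symmetry, $\eta=[ab]-\gamma_a-\gamma_b$ is constant. Now \eqref{inner} reads
\[
\sum_{i=2}^{\ell-2}\gamma_{v_i}+(\ell-2)\eta=0 .
\]
Since $\ell\geq4$, changing $v_2$ shows that all the $\gamma_a$ are equal. Hence, all edges are equal, and so are all cherries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
If $\ell=2$, then $\one$ has index $1$ and edge weights $2(n-2)$, so Corollary \ref{cor:criterion} applies. Let $\ell\geq4$.

We first show that $\Lambda_1=\Lambda_2=\Z^2$. Let $q_0\geq\ell+2$ be a multiple of $2(\ell-1)$. For $q\in\{q_0,q_0+1,q_0+2\}$, the number $3\binom q3$ of cherries of $K_q$ is divisible by $\ell-1$. By Lemma \ref{lem:paths}, there are signed designs of index $1$ on $q$ points whose edge weights are arbitrary, apart from their sum. By Theorem \ref{thm:lattice}, for every $j\in\Z$ we have
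\[
(q-2,\,j)\in\Lambda_2\qquad\text{and}\qquad \Big(\tbinom{q-1}2,\,j\Big)\in\Lambda_1 .
\]
The three values of $q-2$ are consecutive, and the three values of $\binom{q-1}2$ have second difference $1$. This proves the claim.

Now set $\mu=\lfloor(n-2)\ell/(\ell-1)\rfloor$ and $k=\mu\binom n2/\ell$, which is an integer. The number of cherries to be left unused is
\[
W=3\binom n3-(\ell-1)k=\frac1\ell\binom n2\big((n-2)\ell-\mu(\ell-1)\big).
\]
If $W=0$, then Lemma \ref{lem:paths} gives a signed design of index $1$ with all edge weights equal to $\mu$, and Corollary \ref{cor:criterion} applies.

Otherwise, $\frac1\ell\binom n2\leq W<\binom n2$. Choose $0\leq j<3M$ such that $3M$ divides $k-j$, and let $\cR$ consist of $j$ vertex-disjoint copies of $P_\ell$ on $\Z_n$. Let $R$ contain all triples of vertices of each of these paths. We then add triples with sum $0$ or $1$ in $\Z_n$ until
\[
|R|=\binom n3-\frac{(\ell-1)(k-j)}3=\frac{W+(\ell-1)j}{3}.
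\]
This is possible for large $n$. Indeed, the required size tends to infinity and is at most $n^2/6+O(1)$, while there are $n^2/3-O(n)$ such triples. Each pair lies in at most two of the added triples, so $(R,\cR)$ is a gadget whose pairs have bounded degree vectors.

Finally, $\rr(\varnothing)=\frac{k-j}3\uu_0\in\Lambda_0$. The other residual vectors lie in $\Lambda_1=\Lambda_2=\Z^2$. The result follows from Theorem \ref{thm:completion} and \eqref{upper}.
\end{proof}

\section{Orthogonal decompositions into an arbitrary graph}\label{sec:general}
In this section, we prove Theorem \ref{thm:general}. We use the following sufficient condition, which involves only the pairs of points.

\begin{lemma}\label{lem:pairs}
If the residual vector of every pair is an integer multiple of $6M\uu_2$, then assumption 2 of Theorem \ref{thm:completion} holds.
\end{lemma}
\begin{proof}
By Remark \ref{rem:sums}, the residual vector of a point is an integer multiple of $3M\uu_1$, and $\rr(\varnothing)$ is an integer multiple of $2M\uu_0$. The assertion follows from Theorem \ref{thm:lattice}.(1).
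\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Set $m=6Mp$. For admissible $n$, let
\[
\delta(n)=\frac{(n-2)e}p-\mu(F,n).
\]
By \eqref{upper}, $\delta(n)$ is a nonnegative multiple of $1/p$.

\paragraph{1. The function $\delta$ is bounded.}
Let $a$ be the largest multiple of $m$ not exceeding $n-2$, and set $\mu=ae/p$. By Theorem \ref{thm:classical}.(4), there is a set of triples containing every pair exactly $a$ times. Let $R$ be its complement, and let $\cR$ be empty.

Every pair lies in fewer than $m$ triples of $R$, and its residual vector is $(a,\mu)=\frac ap\uu_2$. By Lemma \ref{lem:pairs} and Theorem \ref{thm:completion}, we have $\mu(F,n)\geq\mu$. Thus, $\delta(n)<6Me$ for all large admissible $n$.

\paragraph{2. The function $\delta$ is eventually periodic.}
Fix a residue $\rho$ modulo $m$, and a multiple $c$ of $1/p$ with $0\leq c<6Me$. Set $\mu_k=(k-2)e/p-c$. Let $\cK(\rho,c)$ be the set of all $k\geq f$ such that $k\equiv\rho\pmod m$, the number $\mu_k$ is a positive integer, and $\mu(F,k)\geq\mu_k$.

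For large admissible $n\equiv\rho\pmod m$, the value $\delta(n)$ is the least $c$ such that $n\in\cK(\rho,c)$. There are only finitely many pairs $(\rho,c)$. So it is enough to show that each nonempty set $\cK=\cK(\rho,c)$ is eventually periodic.

Let $\alpha$ and $\beta$ be the greatest common divisors of the numbers $k-1$ and $k(k-1)$, respectively, for $k\in\cK$. They are attained on a finite subset $\cK'\subseteq\cK$. Every $n\in\cK$ satisfies
\begin{equation}\label{periodic}
n\equiv\rho\pmod m,\qquad \alpha\mid n-1,\qquad \beta\mid n(n-1).
\end{equation}

Conversely, let $n$ be large and satisfy \eqref{periodic}. By Theorem \ref{thm:classical}.(2), there is a PBD on $n$ points with block sizes in $\cK'$. The complete graph on each block has an $F$-decomposition, so $n$ is admissible. Also, $\mu_n=\mu_k+(n-k)e/p$ is an integer, for any $k\in\cK'$.

On each block of size $k$, place $\mu_k$ mutually orthogonal $F$-decompositions. Let $\cR$ be the set of all their members, and let $R$ be the set of all triples contained in a block. Then $(R,\cR)$ is a gadget, and a pair in a block of size $k$ has degree vector $(k-2,\mu_k)$. With $\mu=\mu_n$, its residual vector is
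\[
(n-k,\ \mu_n-\mu_k)=\frac{n-k}p\,\uu_2 .
\]
This is an integer multiple of $6M\uu_2$, because $m$ divides $n-k$. By Lemma \ref{lem:pairs} and Theorem \ref{thm:completion}, we have $n\in\cK$.

Hence, for large $n$, membership in $\cK$ is equivalent to the periodic condition \eqref{periodic}.
\end{proof}

\section{Conclusions and further remarks}
We have determined the largest number of mutually orthogonal $\ell$-cycle systems of $K_n$ for every $\ell$ and all large admissible $n$ (Theorem \ref{thm:cycles}). We have done the same for paths of every length other than three (Theorem \ref{thm:paths}). For any other graph that is not a matching, and in particular for $P_3$, the number is determined up to a bounded periodic term (Theorem \ref{thm:general}).

The gadgets of Section \ref{sec:gadgets} are algebraic, but their assembly relies on Theorem \ref{thm:keevash}. The graph $F$ must therefore be fixed, and we obtain no useful bound on the smallest order for which the results hold. The behaviour of $\mu(C_\ell,n)$ when $\ell$ is comparable to $n$ remains open.

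Unlike the decompositions arising from generalized Heffter arrays, ours need not admit a regular automorphism group. For cyclic $\ell$-cycle systems, the upper bound $n-3$ is given in \cite{BCP}. It would be interesting to know how closely it can be approached.

Finally, consider a set of $n-2$ mutually orthogonal cycle systems. At each point $x$, the ends of the cherries with centre $x$ in one system form a $1$-factor of $K_n-x$, and the $n-2$ systems give a $1$-factorization. Two systems are the colour classes of a biembedding of $K_n$ in a surface exactly when their $1$-factors form a Hamiltonian cycle at every point. So a set of $n-2$ systems, every two of which biembed, would yield perfect $1$-factorizations of $K_{n-1}$. Our method does not control this property.

\end{document}
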